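\documentclass[final,3p]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\begin{frontmatter}

\title{CPG graphs: A short proof that recognition is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is a \textit{Contact graph of Paths on a Grid} (\textit{CPG graph}) if its vertices can be drawn as grid paths with disjoint interiors so that two paths meet exactly when their vertices are adjacent. It is $B_k$-CPG if this can be done with at most $k$ bends per path. Champseix, Galby, Munaro and Ries proved that recognition is $\NP$-complete for CPG graphs and for $B_k$-CPG graphs with $k \geq 1$, and that planar inputs suffice for CPG graphs and for $k \geq 3$.

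We give a short proof of their theorem. A single reduction produces a planar graph of maximum degree $7$ which is $B_1$-CPG if a given formula is satisfiable, and is not CPG otherwise. The second implication rests on counting the endpoints needed to represent $K_4$ and involves no analysis of bends. It follows that planar inputs suffice for every $k \geq 1$, including the case $k=2$, which had been left open.
\end{abstract}

\begin{keyword} CPG graphs \sep Planar graphs \sep Recognition \sep $\NP$-hardness
\end{keyword}

\end{frontmatter}

%===========================================================
\section{Introduction}

Graphs represented by paths on a grid come in several kinds. In the \textit{EPG graphs} of Golumbic et al.~\cite{golumbic}, adjacency means sharing a grid-edge, and in the \textit{VPG graphs} of Asinowski et al.~\cite{asinowski} it means sharing a grid-point. This paper concerns \textit{CPG graphs}, whose systematic study began with Deniz et al.~\cite{deniz}. Adjacency again means sharing a grid-point, but the paths must now have pairwise disjoint interiors. Allowing at most $k$ bends on each path gives the class \textit{$B_k$-CPG}.

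Deniz et al.~\cite{deniz} showed that \textsc{Recognition} is $\NP$-complete for $B_0$-CPG. Champseix et al.~\cite{cgmr} proved the same for $B_k$-CPG with $k \geq 1$ and for CPG, and their result holds for planar inputs except when $k \in \{1,2\}$. Their proof adapts a reduction of Hlin\v{e}n\'y~\cite{hlineny} for contact graphs of curves. It depends on \textit{end-eating graphs}, gadgets which force a neighboring path to give up an endpoint. Three such graphs are used, for $k=1$, $k=2$ and $k \geq 3$, and the first requires a geometric case analysis. They are combined with variable gadgets, clause gadgets, connectors and terminators, and the variables and clauses are drawn in six different ways. Recently, Sun et al.~\cite{sun} settled the planar cases $k=0$ and $k=1$, with maximum degree $8$ and $11$, respectively. For $k=1$ they introduce a fourth end-eating graph, whose analysis again relies on the shapes of $1$-bend paths. To our knowledge, the planar case $k=2$ has remained open.

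In Section~\ref{sec:recognition}, we treat CPG and all $k \geq 1$ at once, with one reduction whose output is planar and has maximum degree $7$. The starting point is that four pairwise touching paths either use an endpoint of each of the four, or use at least five endpoints in total. This fact is applied twice. It shows that eight copies of $K_4$, arranged like the corners of a cube, form an end-eating graph which is planar, is $B_1$-CPG, and works however many bends are allowed. It also shows that a single $K_4$ can serve as a variable gadget. A clause is then a single vertex.

Several ingredients come from earlier work. Passing truth values along chains of paths by means of end-eating graphs is the method of~\cite{hlineny,cgmr}. We start from the same satisfiability problem as~\cite{cgmr}, and our proof of membership in $\NP$ is the known one. Reading a grid drawing as a representation of its line graph is an idea from~\cite{deniz}, and $K_4$ is used in~\cite{sun} to occupy endpoints of paths without bends. The link between contact representations and orientations with out-degree at most two is well known (see, e.g., \cite{aerts}). Finally, our variables and clauses behave like the \textsc{And} and \textsc{Or} vertices of Hearn and Demaine~\cite{hearn}. The only results used without proof are Theorems~\ref{thm:drawing} and~\ref{thm:sat} below.

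%===========================================================
\section{Preliminaries}
\label{sec:prel}

Graphs are finite and simple. A graph is \textit{diamond-free} if each of its edges lies in exactly one maximal clique. (This is equivalent to having no induced $K_4$ minus an edge.) To \textit{complete} a vertex $v$ of degree $3$ is to make its three neighbors pairwise adjacent, and we write $Q_v$ for the resulting clique of size $4$. Completion preserves planarity: any two of the three edges at $v$ are consecutive around $v$, so the new edge joining their other ends can be drawn alongside them.

A \textit{path} on the grid is a simple polygonal curve with two distinct endpoints which is a union of grid-edges. Its \textit{interior} is the curve without its endpoints. We specify a path by listing its endpoints and bend-points in order, as in $[(2,0),(2,2),(0,2)]$. A \textit{CPG representation} of a graph $G$ is a family $(P_u)_{u \in V(G)}$ of paths with pairwise disjoint interiors such that, for $u \neq v$, the paths $P_u$ and $P_v$ meet if and only if $uv \in E(G)$. It is a \textit{$k$-bend} representation if no path has more than $k$ bends. An endpoint of a path is \textit{free} if it lies on no other path. In constructions we allow rational coordinates, since a final scaling makes them integral.

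A point is interior to at most one path of a representation. Moreover, only four grid-edges are incident with it, and no two paths share a grid-edge. This gives the following.

\begin{observation}
\label{obs:point}
Of the paths containing a point $p$, all but at most one end at $p$. If four paths contain $p$, then all four end at $p$.
\end{observation}

An \textit{orthogonal drawing} of a graph is a crossing-free drawing in which the vertices are grid-points and the edges are paths on the grid.

\begin{theorem}[Tamassia and Tollis~\cite{tamassia}]
\label{thm:drawing}
Every planar graph of maximum degree at most $4$ has an orthogonal drawing on a grid of polynomial size, and such a drawing can be computed in polynomial time.
\end{theorem}

The \textit{incidence graph} of a CNF formula has the variables and the clauses as its vertices, each variable being joined to the clauses in which it occurs. Call a formula \textit{restricted} if its incidence graph is planar, each clause has two or three literals, and each variable has exactly three occurrences, in three different clauses, two of them positive and one negative. Up to exchanging variables with their negations, this is the version of \textsc{Planar 3-Sat} considered in~\cite{dahlhaus}.

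\begin{theorem}[Dahlhaus et al.~\cite{dahlhaus}]
\label{thm:sat}
Satisfiability of restricted formulas is $\NP$-complete.
\end{theorem}

%===========================================================
\section{Recognition}
\label{sec:recognition}

We first deal with membership in $\NP$. The argument is that of~\cite{hlineny,cgmr} (see also~\cite{sun} for fixed $k$) and is included for completeness.

\begin{theorem}
\label{thm:np}
\textsc{Recognition} is in $\NP$ for CPG graphs and, for each fixed $k$, for $B_k$-CPG graphs.
\end{theorem}

\begin{proof}
It suffices to find a representation on a grid of polynomial size, as this can be checked in polynomial time. Let the graph have $n$ vertices. A $k$-bend representation has at most $(k+2)n$ endpoints and bend-points. Replace the abscissa of each of these points by its rank among their abscissae, and do the same for the ordinates. The result is a $k$-bend representation of the same graph with coordinates in $\{1,\dots,(k+2)n\}$.

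In an arbitrary CPG representation, mark the at most $2n$ endpoints. Every point shared by two paths is marked. The marked points cut the paths into arcs, which are the edges of a loopless plane multigraph of maximum degree at most $4$. Subdivide each of these at most $4n$ edges once and redraw the resulting graph by Theorem~\ref{thm:drawing}. Each path, reassembled from its redrawn arcs, contains and ends at the same marked points as before, and no two paths meet elsewhere. Hence the new paths represent the same graph.
\end{proof}

For the hardness proof we count endpoints. Consider a CPG representation of a graph, a maximal clique $Q$ and a vertex $u \in Q$. We say that $u$ \textit{spends} an endpoint of $P_u$ on $Q$ if this endpoint lies on the path of another vertex of $Q$. Endpoints of different paths are counted separately, even when they coincide.

\begin{lemma}
\label{lem:count}
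In a CPG representation of a diamond-free graph, the following hold.
\begin{itemize}
\item[(a)] No endpoint is spent on two different maximal cliques.
\item[(b)] At least one endpoint is spent on each maximal clique of size $2$.
\item[(c)] If $Q$ is a maximal clique of size $4$, then each of its vertices spends an endpoint on $Q$, or at least five endpoints are spent on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u$ spends an endpoint $p$ on both $Q$ and $Q'$, so that $p$ lies on $P_w$ and $P_{w'}$ for some $w \in Q \setminus \{u\}$ and $w' \in Q' \setminus \{u\}$. Then $\{u,w,w'\}$ is a clique. A maximal clique containing it shares an edge with $Q$ and an edge with $Q'$, and so equals both. This proves (a), while (b) is immediate from Observation~\ref{obs:point}.

If the four paths in (c) have a common point, they all end there and we are done. Otherwise, each of the six pairs of paths meets at a \textit{double} or \textit{triple} point, that is, a point on exactly two or exactly three of the four paths. By Observation~\ref{obs:point}, a double point costs at least one endpoint and a triple point at least two. Suppose that at most four endpoints are spent on $Q$. With no triple point, at most four pairs meet. With one triple point, at most $3+2$ pairs meet. With two triple points there is no other contact, and at most five pairs meet because any two triples in $Q$ share a pair. In each case some pair fails to meet, a contradiction.
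\end{proof}

We use Lemma~\ref{lem:count} to obtain an end-eating graph in Section~\ref{subsec:endeat}, and to analyze the reduction in Section~\ref{subsec:reduction}.

\subsection{The end-eating graph}
\label{subsec:endeat}

Let $\E$ be the planar graph obtained from the cube by subdividing each of its twelve edges once and then completing each of its eight original vertices. Since the cube has no triangle, the maximal cliques of $\E$ are the eight cliques $Q_v$, and no two of them share an edge.

A $1$-bend representation of $\E$ is given by the five paths
\[
[(4,0),(4,4),(0,4)], \quad [(2,0),(2,2),(0,2)], \quad [(2,0),(4,0)], \quad [(1,0),(2,0)], \quad [(4,0),(5,0)]
\]
and their rotations about the origin by multiples of $90^\circ$ (see Figure~\ref{fig:eater}). Indeed, the twelve images of the first three paths draw the edges of the cube, and they represent the subdivision vertices. At each corner of this drawing, three of them end together with one of the eight images of the last two paths. There are no other contacts.

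The \textit{root} $r$ of $\E$ is the subdivision vertex represented by $[(4,0),(4,4),(0,4)]$. To \textit{attach} $\E$ to a vertex $u$ of a graph is to add a new copy of $\E$ together with the edge $ur$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.5,>=stealth]
\foreach \a in {0,90,180,270}{
  \begin{scope}[rotate=\a]
    \draw[thick,<->] (4,0) -- (4,4) -- (0,4);
    \draw[thick,<->] (2,0) -- (2,2) -- (0,2);
    \draw[thick,<->] (2,0) -- (4,0);
    \draw[thick,red,<->] (1,0) -- (2,0);
    \draw[thick,red,<->] (4,0) -- (5,0);
  \end{scope}}
\draw[thick,dashed,->] (7.5,2) -- (4,2) node[midway,above] {\footnotesize $P_u$};
\node[above] at (3,4) {\footnotesize $P_r$};
\end{tikzpicture}
\caption{The representation of $\E$, attached to a vertex $u$. Arrows indicate endpoints, and the red paths represent the original vertices of the cube.}
\label{fig:eater}
\end{figure}

\begin{lemma}
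\label{lem:eat}
Let $G$ be a diamond-free graph in which $\E$ is attached to a vertex $u$. In every CPG representation of $G$, the vertex $u$ spends an endpoint on the maximal clique $\{u,r\}$.
\end{lemma}

\begin{proof}
Let $v$ be an original vertex of the cube. As $P_v$ has only two endpoints, both alternatives of Lemma~\ref{lem:count}(c) imply that the three subdivision vertices in $Q_v$ together spend at least three endpoints on $Q_v$. By Lemma~\ref{lem:count}(a), the eight cliques $Q_v$ therefore take all $24$ endpoints of the twelve subdivision vertices. So $r$ spends nothing on $\{u,r\}$, and the claim follows from Lemma~\ref{lem:count}(b).
\end{proof}

Conversely, a free endpoint is all that $\E$ needs. We insert it in the same way as the gadgets of~\cite{cgmr,sun}.

\begin{lemma}
\label{lem:attach}
Suppose that a graph has a $1$-bend representation in which $P_u$ has a free endpoint for every $u$ in a set $S$ of vertices. Then attaching $\E$ to every vertex of $S$ gives a $B_1$-CPG graph.
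\end{lemma}

\begin{proof}
For each $u \in S$, take a disc centered at a free endpoint of $P_u$. Choose the discs so small that they are pairwise disjoint and each meets the representation only in one radius. The half-line $\{(t,2) : t \geq 4\}$ meets our representation of $\E$ only in the point $(4,2)$, which lies on $P_r$ alone. Place a shrunken and rotated copy of this representation in each disc, with $(4,2)$ at the center and the half-line along that radius.
\end{proof}

\subsection{The reduction}
\label{subsec:reduction}

Let $\Phi$ be a restricted formula. Compute an orthogonal drawing of its incidence graph by Theorem~\ref{thm:drawing}, and scale it by a factor of $8$. Placing a vertex at every point of the drawing whose coordinates are both multiples of $4$, we obtain a subdivision $D$ of the incidence graph whose edges are segments of length $4$. The path of $D$ replacing an edge of the incidence graph is called a \textit{wire}. Each wire has at least two edges, and the two edges nearest to its variable are collinear. For a variable $x$, let $x^-$ be the neighbor of $x$ on the wire of its negative occurrence, and let $x^+_1$ and $x^+_2$ be its other two neighbors.

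Let $G_0$ be the graph obtained from $D$ by completing every variable, so that $Q_x = \{x,x^-,x^+_1,x^+_2\}$. Let $S$ consist of all vertices of $D$ except the vertices of the form $x^+_i$ and the clauses with three literals. The graph $G(\Phi)$ is obtained from $G_0$ by attaching $\E$ to every vertex of $S$.

This takes polynomial time. The graph $G(\Phi)$ is planar, and its maximum degree is $7$, attained at the roots. The cliques $Q_x$ are pairwise disjoint, and every triangle of $G_0$ lies in one of them, because $D$ has no triangle and the wires at a variable lead to different clauses. Hence the maximal cliques of $G(\Phi)$ are the cliques created by completion and the edges outside these cliques. In particular, $G(\Phi)$ is diamond-free.

\begin{lemma}
\label{lem:key}
If $G(\Phi)$ is CPG, then $\Phi$ is satisfiable. If $\Phi$ is satisfiable, then $G(\Phi)$ is $B_1$-CPG.
\end{lemma}

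\begin{proof}
Consider a CPG representation of $G(\Phi)$. By Lemmas~\ref{lem:count}(a) and~\ref{lem:eat}, a vertex of $S$ spends at most one endpoint in total on the maximal cliques of $G_0$, and any other vertex spends at most two. Set a variable $x$ to TRUE if $x^-$ spends an endpoint on $Q_x$, and to FALSE otherwise.

Let $c$ be a clause. It has either three wires and at most two endpoints to spend on them, or two wires and at most one. So there is a wire $w_0w_1 \cdots w_mx$, with $w_0=c$ and $m \geq 1$, such that $c$ spends nothing on the edge $w_0w_1$. By Lemma~\ref{lem:count}(b), $w_1$ spends an endpoint on this edge. If $i<m$ and $w_i$ spends an endpoint on $w_{i-1}w_i$, then $w_i$, being in $S$, spends nothing on $w_iw_{i+1}$, and so $w_{i+1}$ spends an endpoint on $w_iw_{i+1}$. By induction, $w_m$ spends an endpoint on $w_{m-1}w_m$.

If $x$ occurs negatively in $c$, then $w_m = x^-$ is in $S$ and has nothing left for $Q_x$. Thus $x$ is FALSE and $c$ is satisfied. If $x$ occurs positively in $c$, say $w_m = x^+_1$, then $x$, $x^+_1$ and $x^+_2$ spend at most $1$, $1$ and $2$ endpoints on $Q_x$, respectively. Both alternatives of Lemma~\ref{lem:count}(c) now force $x^-$ to spend an endpoint on $Q_x$. Thus $x$ is TRUE and $c$ is again satisfied.

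\medskip

For the second statement, fix a satisfying assignment. By Lemma~\ref{lem:attach}, it is enough to find a $1$-bend representation of $G_0$ in which the path of every vertex of $S$ has a free endpoint.

In each clause choose one true literal, and call its wire \textit{selected}. We orient the edges of $D$ as follows. Every edge at a variable points to that variable. Any other edge points along its wire towards the clause if the wire is selected, and towards the variable if it is not. A variable then has in-degree $3$ and out-degree $0$. Every other vertex has in-degree at most $1$ and out-degree $1$ or $2$. Out-degree $2$ occurs exactly at the clauses with three literals and at the neighbors of variables on selected wires.

For each vertex $u$ of $D$, let $P_u$ be the union of the edges leaving $u$. If there are fewer than two such edges, add to $P_u$ a \textit{tail}: a segment of length $1$ which starts at $u$ in a direction not used by $D$. Such a direction exists because $u$ has degree at most $3$ in $D$. If $u$ is a variable, then $P_u$ is just its tail. Otherwise $P_u$ consists of two segments issuing from $u$, and so has at most one bend.

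These paths meet only at vertices of $D$. The paths containing a vertex $u$ are $P_u$ and the paths of the in-neighbors of $u$, and the latter end at $u$. So the four paths of each $Q_x$ end at $x$, and the remaining contacts correspond exactly to the remaining edges of $D$. We have therefore obtained a $1$-bend representation of $G_0$. The tip of every tail is a free endpoint, and the only vertices of $S$ without a tail are the vertices $x^-$ on selected wires.

Consider such a vertex $x^-$. Then $x$ is FALSE, so the other two wires at $x$ are not selected. After translating, rotating or reflecting the picture, and possibly exchanging $x^+_1$ and $x^+_2$, we may assume that
\[
x=(0,0), \qquad x^-=(-4,0), \qquad x^+_1=(0,-4), \qquad x^+_2 \in \{(0,4),(4,0)\}.
\]
Replace the four paths of $Q_x$ by the following ones (see Figure~\ref{fig:variable}):
\begin{align*}
P_{x^-} &= [(-8,0),(-1,0),(-1,-3)], & P_{x} &= [(-1,-1),(2,-1)],\\
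P_{x^+_1} &= [(-1,-2),(1,-2),(1,-1)], & P_{x^+_2} &= [(-1,0),(1,0),(1,-1)].
\end{align*}
The paths $P_x$, $P_{x^+_1}$ and $P_{x^+_2}$ each end on $P_{x^-}$, and they meet one another at $(1,-1)$. The contact of $P_{x^-}$ at $(-8,0)$ is unchanged. For $i=1,2$, the path of the in-neighbor of $x^+_i$ runs along an axis towards the origin and ends at the point $x^+_i$. Prolong it in a straight line until it reaches the new $P_{x^+_i}$, which happens at $(0,-2)$ for $i=1$, and at $(0,0)$ or $(1,0)$ for $i=2$. This creates no bend and no other contact.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.5,>=stealth]
\begin{scope}
  \draw[thick,blue,<->] (-8,0) -- (0,0) node[midway,above] {\footnotesize $P_{x^-}$};
  \draw[thick,red,<->] (0,0) -- (1,0) node[right] {\footnotesize $P_x$};
  \draw[thick,<->] (0,0) -- (0,-4) -- (1,-4) node[right] {\footnotesize $P_{x^+_1}$};
  \draw[thick,<->] (0,0) -- (0,4) -- (1,4) node[right] {\footnotesize $P_{x^+_2}$};
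  \draw[thick,dashed,->] (0,-5.5) -- (0,-4);
  \draw[thick,dashed,->] (0,5.5) -- (0,4);
\end{scope}
\node at (4.5,0) {$\Rightarrow$};
\begin{scope}[shift={(14.5,0)}]
  \draw[dotted] (-4,-4) rectangle (4,4);
  \draw[thick,blue,<->] (-8,0) -- (-1,0) -- (-1,-3);
  \node[blue,above] at (-6,0) {\footnotesize $P_{x^-}$};
  \draw[thick,red,<->] (-1,-1) -- (2,-1) node[right] {\footnotesize $P_x$};
  \draw[thick,<->] (-1,-2) -- (1,-2) -- (1,-1);
  \node at (1.7,-2.7) {\footnotesize $P_{x^+_1}$};
  \draw[thick,<->] (-1,0) -- (1,0) -- (1,-1);
  \node at (1.3,.8) {\footnotesize $P_{x^+_2}$};
  \draw[thick,dashed,->] (0,-5.5) -- (0,-2);
  \draw[thick,dashed,->] (0,5.5) -- (0,0);
  \draw[thick,dashed,gray,->] (5.5,0) -- (1,0);
\end{scope}
\end{tikzpicture}
\caption{Freeing an endpoint of $P_{x^-}$ when $x^+_2=(0,4)$. The dashed paths represent the in-neighbors of $x^+_1$ and $x^+_2$. When $x^+_2=(4,0)$, the gray path takes the place of the upper one.}
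\label{fig:variable}
\end{figure}

Everything that was added lies in the open square of side $8$ centered at $x$, which previously met only the paths of $Q_x$. These squares are disjoint for different variables, so the replacements do not interfere with one another. We thus still have a $1$-bend representation of $G_0$. The endpoints $(-1,-3)$ of $P_{x^-}$ and $(2,-1)$ of $P_x$ are free, and $x^+_1$ and $x^+_2$, which lost their tails, are not in $S$. Hence the path of every vertex of $S$ now has a free endpoint, as required.
\end{proof}

For $k \geq 1$ we have $B_1\text{-CPG} \subseteq B_k\text{-CPG} \subseteq \text{CPG}$. By Lemma~\ref{lem:key}, the graph $G(\Phi)$ belongs to all of these classes if $\Phi$ is satisfiable, and to none of them otherwise. Together with Theorems~\ref{thm:sat} and~\ref{thm:np}, this proves the main result.

\begin{theorem}
\label{thm:main}
\textsc{Recognition} is $\NP$-complete for CPG graphs and, for every $k \geq 1$, for $B_k$-CPG graphs. Each of these problems remains $\NP$-complete when the input is a planar diamond-free graph of maximum degree $7$.
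\end{theorem}

%===========================================================
\section{Concluding remarks}

Theorem~\ref{thm:main} contains the recognition theorems of~\cite{cgmr}. Combined with the case $k=0$ from~\cite{sun}, it shows that recognizing planar $B_k$-CPG graphs is $\NP$-complete for every $k \geq 0$. Lemma~\ref{lem:key} also gives $\NP$-hardness for every subclass of CPG that contains the planar $B_1$-CPG graphs. Our representations do use bends, and we do not know whether it is $\NP$-hard to distinguish planar $B_0$-CPG graphs from graphs that are not CPG.

%===========================================================
\end{document}
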